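\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\newcommand{\Tbar}{\overline{T}}

\title[Fillings of the trefoil and figure eight knot]
{Surgery descriptions of the Dehn fillings of the trefoil and the figure eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Floer homology, trefoil knot, figure eight knot, Dehn surgery}

\begin{document}

\begin{abstract}
We show that the trefoil and the figure eight knot are determined by the fundamental group of any one Dehn surgery, with an explicit list of exceptions. The competing knot may be filled along any slope whose denominator is at least as large. In particular, we find every description, as surgery on a knot, of every integral surgery on these knots. For non-integral slopes, the characterization extends to null-homotopic knots in all closed oriented three-manifolds; for integral slopes this can fail.
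\end{abstract}

\maketitle

\section{Introduction}

In~\cite{OS}, Ozsv\'ath and Szab\'o proved that if $K_0$ is a trefoil or the figure eight knot, and if there is an orientation-preserving diffeomorphism $S^3_r(K)\cong S^3_r(K_0)$, then $K=K_0$. This extended the corresponding theorem for the unknot~\cite{KMOS}. Similar statements have since been proved for other knots and restricted sets of slopes; see for example~\cite{NZ,Lackenby,BS}.

That theorem requires the orientations to match and the slopes to agree, and examples in~\cite{OS} show that neither condition can simply be dropped. Kegel and Schmalian~\cite{KS} call $r$ \emph{strongly characterizing} for $K_0$ if $S^3_r(K_0)$ is not surgery on any other knot, along any slope. They ask for the classification of these slopes for the trefoil and the figure eight knot. For the right-handed trefoil, the slope $1$ is strongly characterizing by Ghiggini~\cite{Ghiggini}, and so are $2$, $3$, $4$, $3/2$ and $4/3$, by an argument of Sivek recorded in~\cite{KS}. For fillings with finite fundamental group, restrictions on other descriptions are given in~\cite{Doig,Gu,LiNi}.

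Here we replace the oriented manifold by its fundamental group, and we allow the slopes to differ. Write $O$ for the unknot, $T$ and $\Tbar$ for the right- and left-handed trefoils, $S$ for the figure eight knot, and $P$ for the knot $5_2$ with positive crossings. Slopes are written in lowest terms with positive denominator. The \emph{mirror} of a pair $(K,r)$ is $(\overline K,-r)$.

\begin{theorem}
\label{thm:Trefoil}
Let $r$ and $r'$ be rational numbers with denominators $q$ and $q'$, where $q\leq q'$. Suppose that $K\subset S^3$ is a knot with $\pi_1(S^3_{r'}(K))\cong \pi_1(S^3_r(T))$. Then, after replacing $(K,r')$ by its mirror if necessary, either $(K,r')=(T,r)$ or one of the following holds:
\begin{enumerate}
\item $r=6\pm\frac1q$ and $K=O$;
\item $r=-1$ and $(K,r')=(S,1)$;
\item $r=10$ and $(K,r')=(T_{3,4},10)$;
\item $r=\frac{17}{2}$ and $(K,r')=(T_{2,5},\frac{17}{2})$;
\item $r=\frac{18k+9}{3k+1}$ and $(K,r')=(T,\frac{18k+9}{3k+2})$ for some integer $k\geq 0$.
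\end{enumerate}
All of these exceptions occur.
\end{theorem}

For the figure eight knot we can allow more slopes.

\begin{theorem}
\label{thm:FigEight}
Let $r\geq 0$ and $r'$ be rational numbers with denominators $q$ and $q'$, where $q<2q'$. Suppose that $K\subset S^3$ is a knot with $\pi_1(S^3_{r'}(K))\cong \pi_1(S^3_r(S))$. Then, after replacing $(K,r')$ by its mirror if necessary, either $(K,r')=(S,r)$ or one of the following holds:
\begin{enumerate}
\item $r=1$ and $(K,r')=(\Tbar,1)$;
\item $r=5$ and $(K,r')=(P,5)$.
\end{enumerate}
Both exceptions occur.
\end{theorem}

Some condition on the denominators is needed, since $1/q$ surgery on $T$ or $S$ is also $\pm1$ surgery on a twist knot. Taking $q=2$ shows that the inequality $q<2q'$ in Theorem~\ref{thm:FigEight} is sharp. We prove Theorem~\ref{thm:Trefoil} under this weaker inequality when $r<0$, but not when $r>0$.

If $r$ is an integer, there is no condition on $r'$. This answers the question of Kegel and Schmalian for all integral slopes. (We do not answer it for non-integral slopes.)

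\begin{cor}
\label{cor:Integral}
Let $p$ be an integer. The only surgeries on knots in $S^3$ which give $S^3_p(T)$, with either orientation, are $(T,p)$ and its mirror, unless $p\in\{-1,5,7,9,10\}$. The corresponding statement holds for $S^3_p(S)$, unless $p\in\{\pm1,\pm5\}$. None of the excluded slopes is strongly characterizing.
\end{cor}

We can also change the ambient manifold.

\begin{theorem}
\label{thm:Ambient}
Let $K$ be a null-homotopic knot in a closed, connected, oriented three-manifold $Y$, and let $r\in\Q\setminus\Z$. If $\pi_1(Y_r(K))\cong\pi_1(Y)*G$ for a non-trivial group $G$, then $K$ lies in a ball. In particular, if $K_0$ is a trefoil or the figure eight knot, and if there is an orientation-preserving diffeomorphism $Y_r(K)\cong Y\#S^3_r(K_0)$, then $K$ is a copy of $K_0$ in a ball.

The last conclusion fails for $r=4$, $K_0=T$ and $Y=S^3_4(O)$.
\end{theorem}

The theorem of~\cite{OS} is an input to all of these results. When the slopes agree and the orientations do not, the new point is that the difference of the correction terms of the two surgeries has a symmetry of order four. When the slopes differ, we combine restrictions on exceptional surgeries with a lattice argument modeled on those of Greene~\cite{Greene}, Gibbons~\cite{Gibbons} and McCoy~\cite{McCoy}; our four-manifolds are not sharp, but they fail to be so in only a few $\SpinC$ structures. Theorem~\ref{thm:Ambient} is deduced from theorems of Gabai~\cite{GabaiII} and of Culler, Gordon, Luecke and Shalen~\cite{CGLS}. The use of Gabai's theorem for null-homotopic knots follows Lackenby~\cite{LackenbyJAMS}.

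Section~\ref{sec:Background} collects the tools and the examples. Theorems~\ref{thm:Trefoil} and~\ref{thm:FigEight} and the corollary are proved in Section~\ref{sec:Proof}, and Theorem~\ref{thm:Ambient} in Section~\ref{sec:Ambient}.

\section{Background}
\label{sec:Background}

Between oriented manifolds, $\cong$ denotes an orientation-preserving diffeomorphism. Floer homology is taken with rational coefficients.

\subsection{Heegaard Floer homology of surgeries}

Let $K\subset S^3$ be a knot of genus $g$. Its knot Floer complex determines integers $V_0\geq V_1\geq\dots\geq 0$, with $V_s=0$ for $s\geq g$ and $V_s>0$ for $0\le s<\tau(K)$; see~\cite{Rasmussen,NiWu}. Let $\delta(K)$ denote the dimension of $\HFred$ of any sufficiently large positive integral surgery on $K$.

Fix relatively prime $p,q>0$. The surgery formula of~\cite{RatSurg} gives an affine labeling of $\SpinC(S^3_{p/q}(K))$ by $\Zp$, in which conjugation is $J(i)=q-1-i$. For $i\in\Zp$, put
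$$V_K(i)=\max\{V_{|\lfloor j/q\rfloor|} : j\equiv i \bmod p\},\qquad d_{p/q}(i)=d(S^3_{p/q}(O),i).$$
By~\cite[Proposition~1.6]{NiWu} and~\cite{NZ,Gainullin}, respectively, we have
\begin{align}
d(S^3_{p/q}(K),i)&=d_{p/q}(i)-2V_K(i),\label{eq:d}\\
\dim\HFred(S^3_{p/q}(K))&=q\,\delta(K)+\rho,\label{eq:Rank}
\end{align}
where $\rho=\sum_{j\in\Z}V_{|\lfloor j/q\rfloor|}-\sum_{i\in\Zp}V_K(i)\geq 0$.

For $m\geq 1$, let $I_m\subset\Zp$ be the image of the interval $[-(m-1)q,\,mq)$, which contains $(2m-1)q$ integers. Suppose that $\tau(K)=g\geq1$. Then the support of $V_K$ is $I_g$. Moreover $\rho\geq(2g-1)q-p$, and $\rho=0$ if $p/q\geq 2g-1$.

The correction terms of lens spaces satisfy
\begin{equation}
\label{eq:Lens}
d_{p/q}(i+q)-d_{p/q}(i)=\frac{2i+1-p}{p}\quad(0\leq i<p),\qquad
\sum_{i}d_{p/q}(i)=p\,s(q,p),
\end{equation}
where $s(q,p)$ is the Dedekind sum; see~\cite[Proposition~4.8]{AbsGraded} and~\cite{Rasmussen}. Dedekind reciprocity and the bound $|s(p,q)|\leq s(1,q)$ give
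\begin{equation}
\label{eq:Dedekind}
\Big|12\,s(q,p)-\Big(\frac pq+\frac qp+\frac1{pq}-3\Big)\Big|\leq\frac{(q-1)(q-2)}{q}.
\end{equation}

A non-trivial knot with $\delta(K)=0$ is an \emph{L-space knot}. If a non-trivial knot has an L-space surgery of slope $r>0$, then it is an L-space knot and $r\geq 2g-1$. The knots $\Tbar$ and $S$ have $\delta=1$ and $V_0=0$.

\begin{theorem}
\label{thm:SmallDelta}
{\rm (a)} An L-space knot is fibered, it has $\tau=g$, and its Alexander polynomial is determined by the $V_s$~\cite{LensSurg,NiFibered}. The only ones of genus at most two are $T$ and $T_{2,5}$~\cite{Ghiggini,FRW}.

{\rm (b)} If $\delta(K)=1$, then either $K\in\{\Tbar,S,P\}$, or $K$ is fibered and strongly quasipositive of genus at least two~\cite{BS}. In particular, $\tau(K)=g(K)$ unless $K\in\{\Tbar,S\}$.
\end{theorem}

\subsection{Definite four-manifolds}
\label{subsec:Definite}

Write $p/q=[a_0,\dots,a_l]$ as a negative continued fraction, with $a_0=\lceil p/q\rceil$ and $a_j\geq2$ for $j\geq1$. Then $S^3_{p/q}(K)$ bounds a simply connected, positive definite four-manifold $X_{p/q}(K)$, obtained by attaching two-handles along $K$ and a chain of $l$ unknots. Its homology has a basis $v_0,\dots,v_l$ with $v_j^2=a_j$, $v_j\cdot v_{j+1}=-1$, and all other products zero.

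Let $q_j$ be the numerator of $[a_{j+1},\dots,a_l]$, so that $q=q_0>\dots>q_l=1$, and put $q_{-1}=p$ and $q_{l+1}=0$. Since $a_jq_j=q_{j-1}+q_{j+1}$, the class $u=\sum_{j=0}^l q_jv_j$ satisfies
$$u\cdot v_0=p,\qquad u\cdot v_j=0\quad(j\geq1),\qquad u^2=pq.$$
The $\SpinC$ structure with first Chern class $c$ restricts on the boundary to the one labeled by
\begin{equation}
\label{eq:Label}
i(c)=\tfrac12(c\cdot u+p+q-1),
\end{equation}
and $d_{p/q}(i)$ is the minimum of $(c^2-l-1)/4$ over all $c$ with $i(c)\equiv i\bmod p$. See~\cite{RatSurg,Gibbons,McCoy}.

\begin{lemma}
\label{lemma:Minimal}
If $c$ attains this minimum, then $0\leq i(c)<p+q$.
\end{lemma}

\begin{proof}
Minimality gives $|c\cdot x|\leq x^2$ for every homology class $x$. We have $u=\sum_j(q_j-q_{j+1})(v_0+\dots+v_j)$, and $(v_0+\dots+v_j)^2=2+\sum_{k\leq j}(a_k-2)$. Therefore $|c\cdot u|\leq 2q+\sum_kq_k(a_k-2)=p+q-1$.
\end{proof}

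\begin{lemma}
\label{lemma:Tau}
Suppose that $r>0$ and that $S^3_r(K)$ bounds a negative definite four-manifold $W$ with $b_1(W)=0$. Then $r>2\tau(K)$. If $\tau(K)\geq 2$, then $r>2\tau(K)+2$.
\end{lemma}

\begin{proof}
By Donaldson's theorem~\cite{Donaldson}, the intersection form of $X_r(K)\cup-W$ is diagonal. Remove the zero-handle and reverse the orientation. In the resulting manifold, $K$ bounds a disk in the class $v_0$. By~\cite[Theorem~1.1]{FourBall}, we have $2\tau(K)+|v_0|_1\leq\lceil r\rceil$, where $|v_0|_1$ is the $\ell^1$ norm in a diagonal basis. Now use $|v_0|_1\geq\sqrt{\lceil r\rceil}$. This is at least $1$, and it exceeds $2$ when $\tau(K)\geq2$, since then $\lceil r\rceil\geq5$.
\end{proof}

For every knot $K_0$ and $r>0$, the manifold $-S^3_r(K_0)$ bounds such a $W$, namely $-X_r(K_0)$. If $K_0\in\{\Tbar,S\}$, then so does $S^3_r(K_0)$. Indeed, each of these two knots is unknotted by changing a negative crossing, so $S^3_r(K_0)$ is $-1$ surgery on a null-homologous knot in a lens space; and lens spaces bound negative definite plumbings.

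\subsection{Examples}
\label{subsec:Examples}

By Moser~\cite{Moser}, $S^3_{p/q}(T_{\alpha,\beta})$ is Seifert fibered over the sphere with cone points of orders $\alpha$, $\beta$ and $|p-\alpha\beta q|$. The exception is $p/q=\alpha\beta$, where it is a connected sum of lens spaces of orders $\alpha$ and $\beta$. The manifold $S^3_r(T)$ is surgery on a $(-1)$-framed unknot together with three of its meridians, with coefficients $-2$, $-3$ and $r-6$.

By Thurston~\cite{Thurston}, positive surgeries on $S$ are hyperbolic except for $r=1,2,3,4$. The first three are Seifert fibered, with cone orders $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$, and the fourth contains an incompressible torus.

We can now check that the exceptions occur. In Theorem~\ref{thm:Trefoil}(1), both groups are cyclic. Theorem~\ref{thm:Trefoil}(2) and Theorem~\ref{thm:FigEight}(1) are the descriptions of $\Sigma(2,3,7)$ in~\cite{OS}. Cases (3)--(5) of Theorem~\ref{thm:Trefoil} occur because a spherical manifold with cone orders $(2,3,k)$, $k\in\{3,4,5\}$, is determined up to orientation by $k$ and the order of its first homology. Case (5) is due to Mathieu~\cite{Mathieu}. Finally, there is a knot $K$ with $S^3_5(K)\cong-S^3_5(S)$, by~\cite[Example~2.10]{KS}. The proof of Proposition~\ref{prop:FigEight} below confirms that it is $P$.

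\subsection{Exceptional surgeries}

Call a rational homology sphere \emph{small} if it is Seifert fibered over the sphere with exactly three cone points. Such a manifold is irreducible, and it contains no incompressible torus.

\begin{prop}
\label{prop:Degeneracy}
Let $K$ be a hyperbolic L-space knot of genus $g$, and suppose that $S^3_{p/q}(K)$ is a small L-space, with $p/q>0$. Then $q\leq 8$. Moreover $|p-mq|\leq1$ for some positive integer $m\leq4g-2$ which divides the number of boundary prongs of the monodromy.
\end{prop}

\begin{proof}
Two non-hyperbolic fillings have distance at most $8$, by~\cite{LM}. Let $m$ be the degeneracy slope of the suspended stable lamination. Since the monodromy is right-veering, $m$ is a positive integer with the last two properties~\cite[Theorem~8.8]{GabaiProblems}; see also~\cite{NiExceptional,Guo}. If $|p-mq|\geq2$, then the lamination remains essential in the surgery~\cite{GO}. A small manifold with an essential lamination has a horizontal foliation~\cite{Brittenham}. This is taut and co-orientable, so the manifold is not an L-space~\cite{GenusBounds}.
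\end{proof}

\begin{lemma}
\label{lemma:Satellite}
If $K$ is a satellite knot and $S^3_{p/q}(K)$ is small, then $S^3_{p/q}(K)\cong S^3_{p/(qw^2)}(K')$, where $K'$ is a hyperbolic knot or a non-trivial torus knot, and $w\geq2$ is prime to $p$.
\end{lemma}

\begin{proof}
Choose a companion $K'$ which is not itself a satellite. The companion torus compresses after surgery, and the surgery is irreducible. By~\cite{GabaiTori,Scharlemann}, the companion solid torus becomes a solid torus, and $K$ has winding number $w\geq2$ in it. The new slope is computed in~\cite{Gordon}, and $w$ is prime to $p$ because the first homology has order $p$.
\end{proof}

\section{Proof of Theorems~\ref{thm:Trefoil} and~\ref{thm:FigEight}}
\label{sec:Proof}

We begin with the symmetry which comes from an orientation-reversing diffeomorphism.

\begin{lemma}
\label{lemma:Symmetry}
Suppose that $S^3_{p/q}(K)\cong-S^3_{p/q}(K_0)$, with $p>2$. Then there is an affine map $\phi(i)=ai+b$ of $\Zp$, with $a^2\equiv-1\bmod p$ and $2\leq a\leq p/2$, which leaves the function $V_K-V_{K_0}$ invariant. In particular, the support of this function is not an interval in $\Zp$ of length between $2$ and $p-2$.
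\end{lemma}

\begin{proof}
The diffeomorphism induces an affine bijection $\phi(i)=ai+b$ which commutes with $J$. Writing $d=d_{p/q}$, Equation~\eqref{eq:d} gives
\begin{equation}
\label{eq:Reverse}
d+d\circ\phi=2V_K+2V_{K_0}\circ\phi.
\end{equation}
This is unchanged if we replace $\phi$ by $J\phi$, so we may take $0<a\leq p/2$. If $qq^*\equiv1\bmod p$, then~\eqref{eq:Lens} implies that
$$d(i+x+y)-d(i+x)-d(i+y)+d(i)\equiv 2xyq^*/p\pmod{2\Z}.$$
Since $d+d\circ\phi$ takes values in $2\Z$, it follows that $a^2\equiv-1\bmod p$. In particular $a\neq1$.

Now $\phi^2(i)=-i+(a+1)b$. The relation $\phi J=J\phi$ says that $2b\equiv(1-a)(q-1)$, and so $2(a+1)b\equiv2(q-1)\bmod p$. If $p$ is odd, this gives $\phi^2=J$. If $p$ is even, then $p/2$, $a$ and $q$ are all odd. Hence $(a+1)b-(q-1)$ is both even and divisible by $p/2$, and again $\phi^2=J$.

Since $d\circ J=d$, the left side of~\eqref{eq:Reverse} is $\phi$-invariant. Thus $V_K+V_{K_0}\circ\phi=V_K\circ\phi+V_{K_0}$, as required.

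Finally, a $\phi$-invariant set $A$ has $|A\setminus(A+a)|=|A\setminus(A+1)|$. For an interval of length between $2$ and $p-2$, the left side is at least two and the right side is one.
\end{proof}

\begin{prop}
\label{prop:FigEight}
Let $K_0\in\{\Tbar,S\}$, and let $r=p/q$ and $r'=p/q'$ be positive, with $q<2q'$. If $S^3_{r'}(K)\cong\pm S^3_r(K_0)$, then $r'=r$. Moreover, either $K=K_0$; or $r=1$ and $\{K,K_0\}=\{\Tbar,S\}$; or $r=5$ and $(K,K_0)=(P,S)$.
\end{prop}

\begin{proof}
Both orientations of $S^3_r(K_0)$ satisfy the hypothesis of Lemma~\ref{lemma:Tau}, so $r'>2\tau(K)$. By~\eqref{eq:Rank} we have $q=q'\delta(K)+\rho$, and hence $\delta(K)\leq1$. By Theorem~\ref{thm:SmallDelta}, either $V_0(K)=0$ or $\tau(K)=g(K)\geq1$. In both cases $\rho=0$. Therefore $\delta(K)=1$ and $q'=q$.

If the diffeomorphism preserves orientation, then $K=K_0$ by~\cite{OS}. If $\{K,K_0\}=\{\Tbar,S\}$, then comparing cone orders gives $r=1$. So suppose that the diffeomorphism reverses orientation and that $\tau(K)=g\geq1$, where $g=g(K)$. Then $p>2gq$, and the support of $V_K-V_{K_0}=V_K$ is an interval of length $(2g-1)q\leq p-2$. By Lemma~\ref{lemma:Symmetry}, this length is one. Thus $g=q=1$ and $K=P$.

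Summing~\eqref{eq:Reverse} over $\Zp$ gives $(p-1)(p-2)/12=V_0(P)=1$, so $p=5$. In particular, the knot mentioned at the end of Subsection~\ref{subsec:Examples} is $P$. Hence $S^3_5(P)$ is hyperbolic, which excludes $K_0=\Tbar$.
\end{proof}

We turn to positive surgeries on $T$, first with equal slopes.

\begin{prop}
\label{prop:SameSlope}
Suppose that $r>0$ and $S^3_r(K)\cong-S^3_r(T)$, where $K\neq O,T$. Then either $r=17/2$ and $K=T_{2,5}$, or $r=10$ and $K$ is an L-space knot with the Alexander polynomial of $T_{3,4}$.
\end{prop}

\begin{proof}
Lemma~\ref{lemma:Tau} applies to both knots. Applied to $T$, it gives $r>2$, so the manifold is an L-space. Thus $K$ is an L-space knot of genus $g\geq2$, and $r=p/q>2g+2$.

If $V_0(K)\geq2$, then the support of $V_K-V_T$ is $I_g$, contrary to Lemma~\ref{lemma:Symmetry}. So $V_0(K)=1$, and the support is $A=I_g\setminus I_1$. Put $h=(g-1)q$. In cyclic order, $\Zp$ is the union of the intervals
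$$I_1=[0,q),\qquad A_1=[q,gq),\qquad C=[gq,p-h),\qquad A_2=[p-h,p),$$
where $A=A_1\cup A_2$, and $C$ has length $\gamma=p-(2g-1)q>3q$. Since $\phi^2=J$ interchanges $A_1$ and $A_2$, every orbit of $\phi$ in $A$ has four elements. Hence $h\geq2$.

There are exactly two elements $x\notin A$ with $x+1\in A$. Applying $\phi$, there are exactly two elements $x\notin A$ with $x+a\in A$. Now
$$|(C+a)\cap A_2|=\min(a,\,h,\,\gamma,\,p-gq-a).$$
This is at least two, because $p-gq-a\geq p/2-gq=(\gamma-q)/2>q$. So it equals two, and neither $I_1+a$ nor $C+a$ meets $A_1$. But $I_1+a$ meets $A_1$ if $a<gq$, while $C+a$ contains $p+q$ if $a>gq$. Therefore $a=gq$, and $\min(gq,h,\gamma,\gamma-q)=2$. This forces $h=2$.

Thus $(g,q,a)$ is $(3,1,3)$ or $(2,2,4)$. Since $p$ divides $a^2+1$ and $p\geq2a$, we have $p=10$ or $p=17$, respectively. In the first case $V_0=V_1=V_2=1$, as for $T_{3,4}$. Theorem~\ref{thm:SmallDelta} completes the proof.
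\end{proof}

\begin{prop}
\label{prop:Hyperbolic}
Suppose that $r=p/q\geq1$ and $r'=p/n$, with $q<n$. If $S^3_r(T)$ is small and $S^3_{r'}(K)\cong\pm S^3_r(T)$, then $K$ is not hyperbolic.
\end{prop}

\begin{proof}
Suppose that $K$ is hyperbolic. It is an L-space knot of genus $g\geq3$. By Proposition~\ref{prop:Degeneracy}, we have $2\leq n\leq8$ and $r'=m\pm1/n$ with $m$ an integer, and
$$5\leq 2g-1\leq r'\leq4g-\tfrac32.$$

\smallskip\noindent\emph{The orientation-preserving case.}
Summing~\eqref{eq:d} for both surgeries and using~\eqref{eq:Lens}, we obtain
$$12\big(s(n,p)-s(q,p)\big)\geq\frac{24\big((2g-1)n-q\big)}{p}>\frac{24(2g-2)}{4g-3/2}\geq\frac{64}{7}.$$
On the other hand, $r-r'\geq r'/7\geq5/7$ and $(n-q)/p<1/5$. So~\eqref{eq:Dedekind} bounds the left side above by
$$-\frac57+\frac15+\frac{7\cdot6}{8}+\frac{6\cdot5}{7}<\frac{64}{7},$$
a contradiction.

\smallskip\noindent\emph{The orientation-reversing case.}
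Lemma~\ref{lemma:Tau} gives $r'>2g+2\geq8$, and hence $r\geq 8r'/7>9$. The closed manifold $X_{r'}(K)\cup X_r(T)$ is positive definite, so its homology has an orthonormal basis $e_1,\dots,e_N$. Let $v_0,\dots,v_l,u$ be the classes of Subsection~\ref{subsec:Definite} for $X_{r'}(K)$, and let $w_0,\dots,w_k,y$ be those for $X_r(T)$. Then
$$N=l+k+2,\qquad u^2=pn,\qquad y^2=pq,\qquad u\cdot y=0.$$
Both pieces are simply connected, so their homology groups are primitive sublattices of $\Z^N$. Recall that a chain of vectors of square two which spans a primitive sublattice has the form $e_1-e_2,\ e_2-e_3,\dots$, up to signs and the order of the basis.

Each $\SpinC$ structure on the three-manifold has a $K$-label and a $T$-label. These are related by an affine map of $\Zp$; call its multiplier $a$. By~\eqref{eq:Label}, adding $2e_j$ to a characteristic vector changes the two labels by the coordinates $u_j$ and $y_j$. Hence $y=au+pz$ for some $z\in\Z^N$. From $u\cdot y=0$ we get $u\cdot z=-an$, and then $y^2=pq$ gives
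\begin{equation}
\label{eq:Linking}
a^2n+q=p\,z^2.
\end{equation}

Consider a $\SpinC$ structure with $K$-label $i$ and $T$-label $i'$. The minimum of $(c^2-N)/4$ over its extensions is
$$d_{p/n}(i)+d_{p/q}(i')=2V_K(i)+2V_T(i').$$
So it is the restriction of some $c\in\{\pm1\}^N$ if and only if $V_K(i)=V_T(i')=0$. Such a $c$ is minimal on each piece. By Lemma~\ref{lemma:Minimal}, the integers $i(c)$, for $c\in\{\pm1\}^N$, therefore lie in the interval
$$C=[gn,\ p-(g-1)n),$$
which has more than $3n$ elements. They include every element of $C$ whose $T$-label is not in $[0,q)$.

These integers form a translate of the set $B$ of subset sums of $|u_1|,\dots,|u_N|$. Put $\sigma=\sum|u_j|$, and note that $\sigma\geq\sqrt{pn}>2n$. Call an integer in $[0,\sigma]\setminus B$ a \emph{gap}. We have shown that
\begin{equation}
\label{eq:Gaps}
\text{there are at most $q\leq n-1$ gaps.}
\end{equation}
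The set of gaps is symmetric under $x\mapsto\sigma-x$. There are now two cases.

\smallskip\noindent\emph{Case 1: $r'=m+1/n=[m+1,2,\dots,2]$.}
Here $v_1,\dots,v_{n-1}$ is a chain of vectors of square two. After ordering the basis and changing signs, we have $u_1=\dots=u_n=b>0$ with $b\equiv\pm1\bmod n$, and $y_1=\dots=y_n$. The other coordinates of $u$ are divisible by $n$.

If $b\geq n+1$, then $1,\dots,n-1$ and their reflections are gaps, contrary to~\eqref{eq:Gaps}.

If $b=n-1\geq2$, there are similarly at least $2(n-2)$ gaps. So $n=3$, $q=2$ and $N=5$, and the only gaps are $1$ and $\sigma-1$. The vector $w_1$ has square two and is orthogonal to $v_1$, $v_2$ and $u$, so $|u_4|=|u_5|$. Since $3$ is not a gap, both equal $3$. Then $u^2=30$ and $r'=10/3$, a contradiction.

Suppose that $b=1$ and that no $|u_j|$ equals $n$. Then $n+1,\dots,2n-1$ are gaps. By~\eqref{eq:Gaps} they are all the gaps, so $\sigma=3n$. Thus $u^2=n+4n^2$ and $r'<5$, a contradiction.

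Finally, suppose that $b=1$ and, say, $u_{n+1}=n$. We may take $a=y_1$. The vector $x=e_1+\dots+e_n-e_{n+1}$ is orthogonal to $u$, so $p$ divides $x\cdot y$. As $r>9\geq n+1$, we have $(x\cdot y)^2\leq(n+1)pq<p^2$. Hence $x\cdot y=0$, that is, $y_{n+1}=an$. By~\eqref{eq:Linking},
$$pq=y^2\geq a^2n(n+1)\geq(p-q)(n+1).$$
This gives $2p\leq p(n+1-q)\leq q(n+1)<n^2$, contrary to $p>8n$.

\smallskip\noindent\emph{Case 2: $r'=m-1/n=[m,n]$, with $n\geq3$.}
Here $u=nv_0+v_1$, $v_1^2=n$, and $p\geq9n-1$.

Suppose first that some coordinate of $v_1$ has absolute value at least two. Then $|v_1|_1\leq n-2$, so the integers $i(c)$ miss a residue class modulo $n$. Hence there are elements $i,\ i+n,\ i+2n$ of $C$ whose $T$-labels all lie in $[0,q)$. It follows that $an\equiv f\bmod p$ for some $f$ with $|f|\leq(q-1)/2\leq3$. By~\eqref{eq:Linking}, $p$ divides $f^2+nq$. This is impossible, since $f^2+nq\leq9+n(n-1)<9n-1$ for $3\leq n\leq8$.

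So we may take $v_1=e_1+\dots+e_n$. The first $n$ coordinates of $u$ are then congruent to $1$ modulo $n$ and have sum zero, and the others are divisible by $n$. We have $q<n\leq N=k+3$, and the chain $w_1,\dots,w_k$ has determinant $q$.

If all of $w_1,\dots,w_k$ have square two, then $q=k+1$ is $n-2$ or $n-1$, and $q$ of the $q+2$ coordinates of $u$ have the same absolute value. Otherwise $q\geq2k+1$, which forces $k=1$, $q=3$ and $n=N=4$. In every case $|B|\leq4(q+1)$, and so $\sigma\leq5q+3$ by~\eqref{eq:Gaps}.

Suppose that $N=n$, so that $q=n-2$ or $(q,n)=(3,4)$. The positive coordinates of $u$ sum to $\sigma/2<3n-2$, and so do the absolute values of the negative ones. The former lie in $\{1,n+1,2n+1\}$, so their squares sum to at most $(2n+1)^2+n$. The latter lie in $\{n-1,2n-1\}$, so their squares sum to at most $(2n-1)^2$. Thus $pn\leq8n^2+n+2<(9n-1)n$, a contradiction.

There remains $N=n+1$ and $q=n-1\geq2$. The $q$ coordinates supporting $w_1,\dots,w_k$ must lie in the support of $v_1$. Hence $u=(b,\dots,b,-qb,nt)$ for some integers $b\neq0$ and $t$, and $p=qb^2+nt^2$. Now $|B|\leq2(2q+1)$, so $2q|b|+n|t|=\sigma\leq5q+1$. Either $|b|=1$ and $|t|\leq2$, or $|b|=2$ and $|t|\leq1$. In both cases $p<5n$, a contradiction.
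\end{proof}

\noindent{\bf Proof of Theorems~\ref{thm:Trefoil} and~\ref{thm:FigEight}.}
The exceptions occur by Subsection~\ref{subsec:Examples}. For the classification, pass to the mirror so that $r'\geq0$. Comparing first homology groups, we can write $|r|=p/q$ and $r'=p/q'$.

Suppose first that the group is finite cyclic. Then we are in Theorem~\ref{thm:Trefoil} with $r=6\pm1/q$, and $S^3_{r'}(K)$ is a lens space with $r'\leq7$. Lemma~\ref{lemma:Tau} and Theorem~\ref{thm:SmallDelta} show that $K\in\{O,T,T_{2,5}\}$. By Moser's description, either $K=O$ or $(K,r')=(T,r)$.

In all other cases the two manifolds are diffeomorphic, possibly reversing orientation. For prime manifolds this follows from geometrization~\cite[Section~2.1]{AFW}. For $S^3_6(T)$, note that only one closed orientable three-manifold, up to orientation, has fundamental group $\Z/2*\Z/3$.

If $r=0$, we can arrange by mirroring that orientation is preserved, and apply~\cite{OS}. Proposition~\ref{prop:FigEight} proves the rest of Theorem~\ref{thm:FigEight}. It also proves Theorem~\ref{thm:Trefoil} for $r<0$, since then $S^3_r(T)\cong-S^3_{|r|}(\Tbar)$.

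We may therefore assume that $S^3_{r'}(K)\cong\pm S^3_r(T)$, that $r>0$, and that $K$ is non-trivial.

\smallskip
Suppose that $q'>q$. If $r<1$, then~\eqref{eq:Rank} gives $q-p=q'\delta(K)+\rho$. So $\delta(K)=0$, and then $\rho\geq q'-p$, which is absurd. Thus $r\geq1$, and $K$ is an L-space knot. Since $r'\notin\Z$, the manifold is irreducible~\cite{GLIntegral}, and hence small. By Proposition~\ref{prop:Hyperbolic}, $K$ is not hyperbolic.

If $K=T_{\alpha,\beta}\neq T$, with $2\leq\alpha<\beta$, then comparing cone orders gives $\beta=|p-6q|$ and $|p-\alpha\beta q'|\leq3$. But then
$$p-6q\geq p-6q'+6\geq(\alpha\beta-6)q'+3\geq2\alpha\beta-9>\beta,$$
a contradiction.

If $K=T$, then $p-6q=6q'-p=3(q'-q)$. The Euler number of the Seifert fibration changes sign at the slope $6$, so the diffeomorphism reverses orientation. It therefore cannot match the order three fibers in the two copies of the trefoil exterior, which have equal Seifert invariants. Hence the third cone point also has order three. So $q'=q+1$ and $p=6q+3$. Since $p$ is prime to both $q$ and $q'$, we have $q\equiv1\bmod3$. This is case (5).

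We have shown that, for a hyperbolic or torus knot, $q'>q$ implies $q'=q+1$. Lemma~\ref{lemma:Satellite} would produce such a knot with denominator at least $4q$. So $K$ cannot be a satellite when $q'\geq q$ and $S^3_r(T)$ is small.

\smallskip
Finally, suppose that $q'=q$ and $K\neq T$. By~\cite{OS}, the diffeomorphism reverses orientation. By Proposition~\ref{prop:SameSlope}, either we are in case (4), or $r=10$ and $K$ is an L-space knot with the Alexander polynomial of $T_{3,4}$. In the latter case $K$ is not a satellite, and if it is a torus knot then it is $T_{3,4}$.

To see that it is not hyperbolic, we follow an argument of Guo~\cite{Guo}; see also~\cite{SS}. By Proposition~\ref{prop:Degeneracy} and the Euler--Poincar\'e formula, the pseudo-Anosov monodromy would have $9$ or $10$ boundary prongs. With $9$, it would have exactly one interior singularity. This would be a fixed point, which is impossible for an L-space knot~\cite{NiFixed}. With $10$, it would have no interior singularities. The obstruction to orienting its foliations would then be a monodromy-invariant class in the mod $2$ first cohomology of the fiber, and this vanishes because $\Delta_K(1)=1$. So the dilatation, up to sign, would be a root of $\Delta_K$. But the roots of $\Delta_{T_{3,4}}$ lie on the unit circle. Thus we are in case (3).
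\qed

\vskip.2cm
\noindent{\bf Proof of Corollary~\ref{cor:Integral}.}
Take $q=1$ in the two theorems, and use the amphichirality of $S$ for negative slopes. For $p=9$, note that $S^3_9(T)\cong-S^3_{9/2}(T)\cong S^3_{-9/2}(\Tbar)$.
\qed

\section{Proof of Theorem~\ref{thm:Ambient}}
\label{sec:Ambient}

Write $E(\alpha)$ for the Dehn filling of $E$ along $\alpha$. An \emph{$I$-cobordism} between two tori is a cobordism $W$ such that the first homology of each torus injects into $H_1(W)$. We use the following theorem of Gabai~\cite[Theorem~1.8]{GabaiII}.

\begin{theorem}
\label{thm:Gabai}
Let $E$ be a compact, oriented, irreducible three-manifold with torus boundary, and let $F\subset E$ be a closed, norm-minimizing surface which is non-zero in $H_2(E,\partial E)$. Suppose that every $I$-cobordism in $E\setminus F$ from $\partial E$ to a torus is a product. Then, for all slopes $\alpha$ with at most one exception, $E(\alpha)$ has a taut foliation which has $F$ as a leaf and is transverse to the core of the filling. In particular, $E(\alpha)$ is irreducible, and the core has infinite order in its fundamental group.
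\end{theorem}

\begin{prop}
\label{prop:Irreducible}
Let $K$ be a null-homotopic knot with irreducible exterior $E$ in a closed, oriented, irreducible three-manifold $Y$. Suppose either that $b_1(Y)>0$, or that $K$ is disjoint from a closed, orientable, incompressible surface of positive genus in $Y$. Then $Y_r(K)$ is irreducible for all $r\in\Q\setminus\Z$.
\end{prop}

\begin{proof}
Suppose first that $b_1(Y)>0$. Since $K$ is null-homologous, $E$ contains a closed non-separating surface. Consider $I$-cobordisms $W\subset E$ from $\partial E$ to a torus $\Theta$, such that the closure $E'$ of $E\setminus W$ still contains such a surface. Each such $\Theta$ is incompressible in $E$. By Haken finiteness, we can choose $W$ so that any further extension of this kind adds only a collar. Then Theorem~\ref{thm:Gabai} applies to $E'$.

Let $\mu$ be the meridian of $K$. The knot $K$ has infinite order in $H_1(W(\mu))$, but it is null-homotopic in $Y$. Hence $\Theta$ compresses in $W(\mu)$. Since $Y$ is irreducible and no filling of $E'$ is $S^3$, it follows that $W(\mu)$ is a solid torus. The winding number of $K$ in it is non-zero, so its core has finite order in $\pi_1(Y)$. Its meridian is therefore the exceptional slope on $\partial E'$.

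By~\cite{Scharlemann}, a surgery on a knot with irreducible exterior in a solid torus can be reducible only if it is integral. So $W(r)$ is irreducible. If its boundary is incompressible, then $Y_r(K)=E'\cup W(r)$ is irreducible. Otherwise $W(r)$ is a solid torus. Its meridian differs from that of $W(\mu)$, because $\mu$ and the slope $r$ are independent in $H_1(W;\Q)$ and $H_1(\Theta)$ injects. Theorem~\ref{thm:Gabai} then shows that $Y_r(K)$ is irreducible.

Now suppose that $K$ misses an incompressible surface. Cut $Y$ along it, and let $M$ be the piece containing $K$. Then $K$ is null-homotopic in $M$. So there is a homomorphism $\pi_1(M_r(K))\to\pi_1(M)$ compatible with the inclusions of $\partial M$, and $\partial M$ remains incompressible in $M_r(K)$. The double of $M$ is irreducible and has $b_1>0$. Applying the first case to $K$ in the double, we see that $M_r(K)$ is irreducible. Hence so is $Y_r(K)$.
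\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Ambient}.}
Write $Y=Y'\#Y''$, where $K\subset Y'$ has irreducible exterior $E$. The knot is null-homotopic in $Y'$, and the hypothesis on groups passes to $Y'$ by uniqueness of free product decompositions. So we may assume that $Y=Y'$, and we must show that $Y=S^3$.

Suppose not. Then $\pi_1(Y_r(K))$ is a non-trivial free product, so $Y_r(K)$ is reducible and $r$ is a boundary slope. Two reducible fillings have distance at most one~\cite{GLReducible}, so $Y$ is irreducible. By Proposition~\ref{prop:Irreducible}, $b_1(Y)=0$. According to~\cite[Theorem~2.0.3]{CGLS}, one of the following holds:
\begin{itemize}
\item $Y_r(K)$ is Haken;
\item $E$ fibers over the circle with a planar fiber of boundary slope $r$;
\item $E$ contains a closed incompressible surface which remains incompressible in every filling at distance greater than one from $r$;
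\item $Y_r(K)$ is a connected sum of two lens spaces.
\end{itemize}
The first is excluded by reducibility, the second because $r\neq0$, and the third by Proposition~\ref{prop:Irreducible}. In the fourth, $\pi_1(Y)$ is finite cyclic.

By~\cite[Theorem~1.2]{BZ}, a reducible filling and a cyclic filling have distance at most one, unless $E$ is an atoroidal Seifert manifold or a cable on the twisted $I$-bundle over the Klein bottle. In the latter case $\mu$ has distance one from the cabling slope, since $Y$ is a lens space. So $r$ is not the cabling slope, and both fillings turn the cable space into a solid torus. We can then replace $E$ by the twisted $I$-bundle, which only increases the distance between the two slopes~\cite{Gordon}.

Thus we may assume that $E$ fibers over the disk with two singular fibers. The reducing slope is the fiber slope, so $Y$ has three singular fibers. Its fundamental group is then not cyclic, a contradiction. This proves that $K$ lies in a ball. The second assertion follows from uniqueness of prime decompositions and~\cite{OS}.

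For the last assertion, take a $(-1)$-framed unknot with three meridians framed $-2$, $-2$ and $+1$, and call the third meridian $L$. Blowing down $L$ shows that this link describes $Y=S^3_{-4/3}(O)=S^3_4(O)$. Let $K$ be the $(-3)$-framed push-off of $L$. It is a cable, with winding number four, of the core of the surgery on $L$, so it is null-homotopic in $Y$. Its exterior is the union of a cable space and a twisted $I$-bundle over the Klein bottle. This is irreducible, so $K$ does not lie in a ball.

Give $K$ the framing $-3$ in the diagram. Sliding $L$ over $K$ turns $L$ into a split unknot with framing $4$, and the remaining link describes $S^3_4(T)$, by Subsection~\ref{subsec:Examples}. The linking matrices with and without $K$ have determinants $-16$ and $-4$. So the surgery coefficient, relative to the Seifert framing of $K$ in $Y$, is $+4$. Therefore $Y_4(K)\cong Y\#S^3_4(T)$.
\qed

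\end{document}
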